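\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\partial^{\mathrm{osc}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak}
\numberwithin{equation}{section}

\title{Optimal concentration under multiscale functional inequalities}
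\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the concentration implied by the multiscale functional inequalities of Duerinckx and Gloria when the derivative is the oscillation. For a weight $e^{-\ell^\beta}$ in dimension $d$, a spatial average at scale $L$ deviates by $\delta$ with probability at most $Ce^{-I/C}$, where $I=\min\{\delta L^{d/2},\delta^{\beta/d}L^\beta\}$ under the Poincar\'e inequality and $I=\min\{\delta^2L^d,\delta^{\beta/d}L^\beta\}$ under the logarithmic Sobolev inequality. For $\beta\ne d$ the second rate also follows from the covariance inequality, and even from $\alpha$-mixing alone, which raises the known power of $L$ from $\frac{d\beta}{d+\beta}$ to $\min\{\beta,d\}$. Algebraic weights are treated as well, and stationary examples show that the rates are optimal in both $\delta$ and $L$. The bounds under the Poincar\'e and logarithmic Sobolev inequalities come from new moment and deviation inequalities for general nonlinear functions of the field.
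\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Multiscale functional inequalities were introduced by Duerinckx and Gloria~\cite{DG2} for random media, such as Poisson inclusions with unbounded radii or random tessellations, in which the range of dependence is itself random. Their concentration properties were studied in~\cite{DG1} and are an input of the large-scale regularity theory of~\cite{GNO}. Concentration of spatial averages is also the basic hypothesis in the approach to quantitative homogenization of~\cite{AK}. For the media just mentioned, the derivative in the inequalities is the oscillation. It obeys no chain rule, and the estimates of~\cite{DG1} lose information on that account: for stretched exponential weights, most of them are void at the scale of the central limit theorem.

In this article we replace these estimates by optimal ones. We regard the oscillations of a random variable as the jumps of a L\'evy process, and prove for nonlinear functions of the field the moment and deviation bounds that this analogy suggests. A separate argument handles covariance inequalities and $\alpha$-mixing. We then construct stationary fields that attain the bounds. The functional derivative, for which the chain rule holds, is not considered here.

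\medskip
{\bf Notation.}
\begin{itemize}
\item Constants $C$ may change from line to line. They depend only on $d$ and on the parameters $\beta,C_0$ in the hypotheses, and so do the constants implicit in $\lesssim,\gtrsim,\simeq$.
\item $Q_r(x):=x+[-\frac r2,\frac r2)^d$, and $B_r(x)$ is the open ball of radius $r$ around $x$. We omit $x$ if $x=0$ and $r$ if $r=1$.
\item $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $\Ent[W]:=\E[W\log W]-\E[W]\log\E[W]$.
\item $\wedge$ and $\vee$ stand for minimum and maximum, and $\omega(u):=u/\log(e+\frac1u)$, $\omega(0):=0$.
\item In the proofs, $N:=L^d$.
\end{itemize}

\subsection{Multiscale functional inequalities}

Let $A$ be a jointly measurable stationary random field on $\R^d$. For a $\sigma(A)$-measurable random variable $X$ and a Borel set $S$, let $\overline X_S$ be the smallest $\sigma(A|_{\R^d\setminus S})$-measurable variable that dominates $X$ almost surely, and let $\underline X_S$ be the largest one dominated by $X$. The \emph{oscillation} is
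\[\osc_SX:=\overline X_S-\underline X_S.\]
It increases with $S$, and it does not increase when $X$ is truncated. Given an integrable weight $\pi:\R_+\to\R_+$, we write, for $z=(x,\ell)\in\R^d\times\R_+$,
\[D_zX:=\osc_{B_{\ell+1}(x)}X,\qquad d\mu(z):=(\ell+1)^{-d}\pi(\ell)\,dx\,d\ell,\qquad\Ec(X):=\E\int(D_zX)^2d\mu(z).\]
As in~\cite{DG1,DG2}, jointly measurable versions are understood.

\begin{defin}[\cite{DG2}]
The field $A$ satisfies the multiscale Poincar\'e, logarithmic Sobolev, or covariance inequality with weight $\pi$ if, for all $\sigma(A)$-measurable $X,Y\in L^2(\Omega)$, respectively,
\begin{gather*}
\Var[X]\le\Ec(X),\tag{MSG}\\
\Ent[X^2]\le\Ec(X),\tag{MLSI}\\
\Cov[X;Y]\le\int\|D_zX\|_2\|D_zY\|_2\,d\mu(z).\tag{MCI}
\end{gather*}
\end{defin}

Each of (MLSI) and (MCI) implies (MSG). Compactly supported weights give the standard inequalities.

\subsection{Application to spatial averages}\label{sec:intro-av}

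Let $f(A)$ be $\sigma(A)$-measurable, set $F(y):=f(A(\cdot+y))$, and consider, as in~\cite{DG1},
\[X_L:=L^{-d}\int_{\R^d}e^{-|y|/L}\big(F(y)-\E[F(0)]\big)\,dy.\]
We use the locality assumption of that paper: almost surely, for all $x$ and $\ell$,
\begin{equation}\label{eq:loc}
\osc_{B_{\ell+1}(x)}f(A)\le C_0e^{-(|x|-\ell)_+/C_0}.
\end{equation}

\begin{theor}\label{th:av}
Assume~\eqref{eq:loc}, and let $\beta>0$, $L\ge1$, $0<\delta\le1$.
\begin{enumerate}[(i)]
\item Let $\pi(\ell)\le C_0e^{-\ell^\beta/C_0}$. Under \emph{(MSG)},
\begin{equation}\label{eq:av-sg}
\p[|X_L|\ge\delta]\le C\exp\Big(-\tfrac1C\min\big\{\delta L^{\frac d2},\,\delta^{\frac\beta d}L^\beta\big\}\Big),
\end{equation}
and under \emph{(MLSI)},
\begin{equation}\label{eq:av-lsi}
\p[|X_L|\ge\delta]\le C\exp\Big(-\tfrac1C\min\big\{\delta^2L^d,\,\delta^{\frac\beta d}L^\beta\big\}\Big).
\end{equation}
\item Let $\pi(\ell)\le C_0(\ell+1)^{-1-\beta}$, and set
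\[\rho:=\delta^{-1-\frac\beta d}L^{-\beta},\qquad
\sigma:=\begin{cases}L^{-\frac{d\beta}{d+\beta}},&\beta<d,\\ L^{-\frac d2}\log^{\frac12}(eL),&\beta=d,\\ L^{-\frac d2},&\beta>d.\end{cases}\]
Then
\begin{equation}\label{eq:av-alg}
\p[|X_L|\ge\delta]\le C\begin{cases}\exp(-\frac\delta{C\sigma})+\rho&\text{under \emph{(MSG)}},\\[1mm]
\exp(-\frac{\delta^2}{C\sigma^2})+\omega(\rho)&\text{under \emph{(MLSI)}}.\end{cases}
\end{equation}
For $\beta<d$ we have $\rho=(\sigma/\delta)^{1+\beta/d}$, and the exponential terms can be dropped.
\end{enumerate}
\end{theor}

\begin{rem}
The proof only uses the bound~\eqref{eq:sens} on the oscillations of $X_L$, so the theorem holds for every centered nonlinear function of $A$ that obeys this bound. The restriction $\delta\le1$ is harmless, since $X_L$ is bounded. Indeed, tail variables have zero oscillation, so (MSG) makes the tail $\sigma$-algebra trivial, and~\eqref{eq:loc} then gives $|f(A)-\E[f(A)]|\le C_0$ by reverse martingale convergence.
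\end{rem}

In~\cite[Proposition~1.7]{DG1}, the rates corresponding to~\eqref{eq:av-sg} and~\eqref{eq:av-lsi} are $\delta^2L^{\beta\wedge\frac d2}$ and $\delta^2L^{\beta\wedge d}$. They give no information for $\delta\le L^{-\frac12(\beta\wedge\frac d2)}$ and $\delta\le L^{-\frac12(\beta\wedge d)}$, respectively, whereas Theorem~\ref{th:av}(i) is effective from $\delta\simeq L^{-d/2}$ on. Thus~\eqref{eq:av-sg} is an improvement for every $\beta$, and~\eqref{eq:av-lsi} for every $\beta<d$. For algebraic weights and small $\delta$, the bound stated in~\cite{DG1} is $\delta^{-2\beta/d}|\log\delta|L^{-\beta}$. It is improved by~\eqref{eq:av-alg} when $\beta>d$. When $\beta<d$, Theorem~\ref{th:opt}(ii) below shows that its dependence on $\delta$ needs correcting (the proof in~\cite{DG1} requires moments of order at least $2$), and that $\rho$ is the right quantity.

\medskip
Our next result concerns mixing fields. Let $\tilde\alpha(R,D)$ be the supremum of $|\p[G_1\cap G_2]-\p[G_1]\p[G_2]|$ over $G_i\in\sigma(A|_{S_i})$, where $S_1,S_2$ are Borel sets of diameter at most $D$ at distance at least $R$. We assume
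\begin{equation}\label{eq:mix}
\tilde\alpha(R,D)\le C_0(1+D)^{C_0}e^{-R^\beta/C_0}\qquad\text{for all }R,D>0.
\end{equation}
By~\cite[Proposition~1.4(iii)]{DG1}, this follows from (MCI) with a weight $\pi(\ell)\lesssim e^{-\ell^\beta/C}$.

\begin{theor}\label{th:mix}
Assume~\eqref{eq:mix}. Suppose that $|f(A)|\le C_0$ and that
\[\big\|f(A)-\E\big[f(A)\,\big|\,A|_{B_r}\big]\big\|_\infty\le C_0e^{-r/C_0}\qquad\text{for all }r\ge1.\]
Let $L\ge1$ and $0<\delta\le1$. If $\beta\ne d$, then~\eqref{eq:av-lsi} holds. If $\beta=d$, then
\[\p[|X_L|\ge\delta]\le C\exp\bigg(-\frac1C\min\Big\{\delta^2L^d,\,\frac{\delta L^d}{\log^d(2+\delta L^d)}\Big\}\bigg).\]
\end{theor}

Under the same hypotheses and for fixed $\delta$, \cite[Proposition~1.9]{DG1} gives the speed $L^{d\beta/(d+\beta)}$. For $\beta=1$ the same power appears in the Bernstein inequality for lattice fields of~\cite{VKF}. Theorem~\ref{th:mix} replaces it by $L^{\beta\wedge d}$ for $\beta\ne d$. So, for spatial averages, the advantage of (MLSI) over $\alpha$-mixing discussed in~\cite[Section~1.3]{DG1} disappears when $\beta\neq d$.

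The closest earlier results are one-dimensional, and we know of none with this speed for $d\ge2$. For $d=1$ and $\beta<1$, the theorem is essentially due to Merlev\`ede, Peligrad and Rio~\cite{MPR2}. For sums $S_n$ of bounded centered geometrically mixing variables, these authors bound $\p[|S_n|\ge x]$ with the rate $\min\{x^2/n,\,x/(\log n\log\log n)\}$, see~\cite[Theorem~1]{MPR1}. Lemma~\ref{lem:mix} below, which needs no stationarity, gives $\min\{x^2/n,\,x/\log(2+x)\}$. Our proof borrows the Cantor sets of~\cite{MPR1,MPR2}. We combine them with a variant of a functional of Lata\l a~\cite{La}, and with an average over shifted dyadic grids, a device familiar from harmonic analysis~\cite{NTV}.

\medskip
We now state the lower bounds.

\begin{theor}\label{th:opt}
Let $f(A):=A(0)$ and $\beta>0$. There are a constant $C$ and $\{0,1\}$-valued stationary fields with the following properties, for all $L\ge1$ and $0<\delta\le\frac1C$.
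\begin{enumerate}[(i)]
\item One field satisfies \emph{(MLSI)} and \emph{(MCI)} with weight $Ce^{-\ell^\beta/C}$, and
\[\p[|X_L|\ge\delta]\ge\tfrac1C\exp\Big(-C\min\big\{\delta^2L^d,\,\delta^{\frac\beta d}L^\beta\big\}\Big).\]
\item One field satisfies \emph{(MSG)} with weight $C(\ell+1)^{-1-\beta}$, and $\p[|X_L|\ge\delta]\ge\frac1C(1\wedge\rho)$. Another one satisfies \emph{(MLSI)} with this weight, and
\[\p[|X_L|\ge\delta]\ge\tfrac1Ce^{-C\delta^2L^d}+\tfrac1C\Big(1\wedge\frac\rho{\log(eL)}\Big).\]
\item One field satisfies \emph{(MSG)} with a bounded compactly supported weight, and
\[\p[|X_L|\ge\delta]\ge\frac1{C\log^2(eL)}\exp\big(-C\delta L^{\frac d2}\big).\]
The logarithm can be removed if the field, but not the weight, may depend on $L$.
\end{enumerate}
\end{theor}

Hence, up to the values of the constants, \eqref{eq:av-sg} and~\eqref{eq:av-lsi} are optimal for every $\beta$. The same is true of Theorem~\ref{th:mix} and the first line of~\eqref{eq:av-alg} for $\beta\ne d$, and of the second line of~\eqref{eq:av-alg} for $\beta>d$. In the remaining cases the upper and lower bounds differ by logarithms, which we have not resolved. Item~(iii) shows that the power $\frac d2$ in~\cite{DG1} is not an artifact of the proof: the standard Poincar\'e inequality does not imply large deviation bounds of volume order, even for stationary fields.

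\subsection{Nonlinear concentration}\label{sec:intro-nl}

Theorem~\ref{th:av} follows from two results that hold for every weight and every function of the field. The first allows random oscillations. For $s\ge2$, set
\[\Gamma_s(X):=\Big(\int(D_zX)^s\,d\mu(z)\Big)^{\frac1s}.\]

\begin{theor}\label{th:mom}
There is a universal constant $C$ such that, for every integrable $\sigma(A)$-measurable $X$ and every integer $q\ge2$,
\[\|X-\E[X]\|_q\le C\begin{cases}\displaystyle\max_{s=2,\dots,q}\ \frac qs\,\|\Gamma_s(X)\|_q&\text{under \emph{(MSG)}},\\[3mm]
\displaystyle\max_{s=2,\dots,q}\ \frac{q^{1-1/s}}s\,\|\Gamma_s(X)\|_q&\text{under \emph{(MLSI)}}.\end{cases}\]
\end{theor}

\begin{rem}
Set $V_\ell^2:=(\ell+1)^{-d}\int_{\R^d}(\osc_{B_{2(\ell+1)}(x)}X)^2dx$. Since $B_{\ell+1}(x)\subset B_{2(\ell+1)}(x')$ for all $x'\in B_{\ell+1}(x)$, we have $D_{(x,\ell)}X\lesssim V_\ell$. Therefore $\Gamma_s(X)^s\le C^s\int V_\ell^s\pi(\ell)d\ell$, and by Minkowski's inequality
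\[\|\Gamma_s(X)\|_q\lesssim\Big(\int_0^\infty\|V_\ell\|_q^s\,\pi(\ell)\,d\ell\Big)^{\frac1s}.\]
With H\"older's inequality this recovers~\cite[Proposition~1.10(ii)]{DG1}, namely $\|X-\E[X]\|_q\le C_\pi q\,(\int\E[V_\ell^q]\pi(\ell)d\ell)^{1/q}$, and shows that the factor $q$ becomes $q/\log q$ under (MLSI). The main gain comes from not using H\"older's inequality. If $\pi(\ell)\lesssim e^{-\ell^\beta/C}$ and $\|V_\ell\|_q\le M(\ell+1)^\theta$ with $\theta\ge0$, then under (MSG) we obtain $\|X-\E[X]\|_q\le C_\theta Mq^{\max\{1,\theta/\beta\}}$, while~\cite{DG1} gives $C_\theta Mq^{1+\theta/\beta}$.
\end{rem}

The second result separates small oscillations from large ones.

\begin{theor}\label{th:FN}
Let $X$ be $\sigma(A)$-measurable with median $m$, and suppose that $D_zX\le b(z)$ for a deterministic function $b$. For $a,t>0$, set
\[\nu(a):=\mu(\{b>a\}),\qquad\Lambda(a,t):=t^2\int_{\{b\le a\}}b^2e^{tb}\,d\mu.\]
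Then, for all $r>0$ and with a universal constant $C$,
\[\p[X\ge m+r]\le\begin{cases}4e^{-tr}+8\nu(a)&\text{under \emph{(MSG)}, if }\Lambda(a,t)\le\frac12,\\[1mm]
e^{-\frac14(tr-\Lambda(a,t))}+C\omega(\nu(a))&\text{under \emph{(MLSI)}}.\end{cases}\]
\end{theor}

The second bound in Theorem~\ref{th:mom} has the form of Lata\l a's formula~\cite{La} for sums of i.i.d.\ symmetric variables. Theorem~\ref{th:FN} has the form of the Fuk--Nagaev inequality~\cite{FN}; see~\cite{BHP} for related bounds on Poisson space. Applying a functional inequality to powers or exponentials is classical and goes back to Herbst and to~\cite{AS,BL}; see~\cite{Le}. The sharp moment bounds of~\cite{BBLM,ABW,APS} rely on independence, on a chain rule, or on reversibility, none of which is available for the oscillation.

\section{Nonlinear concentration}

Here we prove the results of Section~\ref{sec:intro-nl}. Let $Y\ge0$ be bounded and let $\phi$ be convex and nondecreasing on $\R_+$. Then $\osc_S\phi(Y)\le\phi(\overline Y_S)-\phi(\underline Y_S)$. Since $\underline Y_S\le Y$, convexity gives
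\begin{equation}\label{eq:chain}
D_z\phi(Y)\le\phi(Y+D_zY)-\phi(Y).
\end{equation}
We also use two standard consequences of the Cauchy--Schwarz and Jensen inequalities: if $\p[W\ne0]\le p\le\frac12$, then
\begin{equation}\label{eq:supp}
\E[W^2]\le2\Var[W],\qquad\log(\tfrac1p)\,\E[W^2]\le\Ent[W^2].
\end{equation}

\subsection{Proof of Theorem~\ref{th:mom}: Higher moments}
Write $\Gamma_s:=\Gamma_s(X)$. It suffices to bound $\|(X-m)_+\|_q$ for every median $m$ of $X$. Indeed, the same bound then applies to $-X$, and $\|X-\E[X]\|_q\le2\|X-m\|_q$.

\step1{Energy of a power.}
Let $n\ge2$ be an integer and let $y,u\ge0$. As $(y+u)^{n/2}\ge y^{n/2}+\frac n2y^{n/2-1}u$,
\[\big((y+u)^{\frac n2}-y^{\frac n2}\big)^2\le(y+u)^n-y^n-ny^{n-1}u=\sum_{s=2}^n\binom nsy^{n-s}u^s.\]
Let $Y:=(X-r)_+\wedge M$ with $r\in\R$ and $M>0$, so that $D_zY\le D_zX$. By~\eqref{eq:chain}, H\"older's inequality, and $\binom ns\le(en/s)^s$,
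\begin{equation}\label{eq:power}
\Ec(Y^{\frac n2})\le\sum_{s=2}^n\binom ns\E[Y^{n-s}\Gamma_s^s]\le\sum_{s=2}^n\|Y\|_n^{n-s}\Big(\frac{en}s\|\Gamma_s\|_n\Big)^s.
\end{equation}

\step2{The case of (MSG).}
Take $n=q$ and $r=m$, and set $K:=\max_s\frac qs\|\Gamma_s\|_q$. Unless $Y=0$, \eqref{eq:supp} and~\eqref{eq:power} give $\frac12\le\sum_{s\ge2}(eK/\|Y\|_q)^s$. This forces $\|Y\|_q\le2eK$, and we let $M\uparrow\infty$.

\step3{The case of (MLSI).}
For $j\ge1$ and $2\le n\le q$, set
\[m_j:=\inf\{r:\p[X>r]\le2^{-j}\},\qquad K_n:=\max_{s=2,\dots,n}\frac{n^{1-1/s}}s\|\Gamma_s\|_n.\]
Then $m_1$ is the smallest median, and $K_n\le(n/q)^{1/2}K_q$ because $1-\frac1s\ge\frac12$. Take $r=m_{\lceil n/2\rceil}$ in Step~1. By~\eqref{eq:supp}, $\Ent[Y^n]\ge\frac n3\E[Y^n]$. Unless $Y=0$, (MLSI) and~\eqref{eq:power} thus give
\[\frac n3\le n\sum_{s\ge2}\Big(\frac{eK_n}{\|Y\|_n}\Big)^s,\]
which forces $eK_n/\|Y\|_n\ge\frac25$. Letting $M\uparrow\infty$ and then using Markov's inequality, we get
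\[\|(X-m_{\lceil n/2\rceil})_+\|_n\le7K_n,\qquad m_n\le m_{\lceil n/2\rceil}+14K_n.\]
Starting from $q$, iterate the map $n\mapsto\lceil n/2\rceil$ until it reaches $1$. Since $\lceil n/2\rceil\le\frac23n$ for $n\ge2$,
\[\|(X-m)_+\|_q\le\|(X-m_{\lceil q/2\rceil})_+\|_q+m_{\lceil q/2\rceil}-m_1\le7K_q+14K_q\sum_{i\ge1}(\tfrac23)^{\frac i2}.\]
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:FN}: Small and large oscillations}
Set $Y:=(X-m)_+\wedge r$, $H(s):=\E[e^{sY}]$, and $P:=\p[X\ge m+r]\le\frac12$. We may assume $P>0$. Note that $\E[Y]\le\frac r2$ and $H(s)\ge1\vee Pe^{sr}$ for $s\ge0$. By~\eqref{eq:chain}, $D_ze^{sY/2}\le\frac12sb(z)e^{sb(z)/2}e^{sY/2}$. Also $D_ze^{sY/2}\le e^{sr/2}-1$. Using the first bound on $\{b\le a\}$ and the second on $\{b>a\}$,
\begin{equation}\label{eq:exp}
\Ec(e^{sY/2})\le\tfrac14\Lambda(a,s)H(s)+(e^{sr/2}-1)^2\nu(a).
\end{equation}

\step1{The case of (MSG).}
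Applying~\eqref{eq:supp} to $W=e^{tY/2}-1$, we find
\[H(t)\le2+2\E[W^2]\le2+4\Ec(e^{tY/2})\le2+\tfrac12H(t)+4e^{tr}\nu(a).\]
Hence $Pe^{tr}\le H(t)\le4+8e^{tr}\nu(a)$.

\step2{The case of (MLSI).}
We use Herbst's identity $(\frac1s\log H(s))'=\Ent[e^{sY}]/(s^2H(s))$. Since $s^{-2}\Lambda(a,s)$ is nondecreasing in $s$, \eqref{eq:exp} yields
\[\frac1t\log H(t)\le\frac r2+\frac{\Lambda(a,t)}{4t}+r\nu(a)\int_0^\infty\frac{(e^{v/2}-1)^2}{v^2\,(1\vee Pe^v)}\,dv.\]
Split the integral at $v_0:=\log\frac1P$. Each part is at most $e^{v_0}/v_0$; for the first part, use that $(e^{v/2}-1)/v$ is increasing. So if $P\log\frac1P\ge8\nu(a)$, then
\[\log P+tr\le\log H(t)\le\tfrac34tr+\tfrac14\Lambda(a,t),\]
as desired. Otherwise $P\log\frac1P<8\nu(a)$. Together with $P\le\frac12$, this gives first $P\le C\nu(a)$, then $\log\frac1P\ge\frac1C\log(e+\frac1{\nu(a)})$, and finally $P\le C\omega(\nu(a))$.\qed

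\section{Application to spatial averages}

We now prove the upper bounds of Section~\ref{sec:intro-av}.

\subsection{Proof of Theorem~\ref{th:av}: Functional inequalities}
Set $u_\ell:=1\wedge(\frac{\ell+1}L)^d$. As in~\cite[proof of Proposition~1.5]{DG1}, integrating~\eqref{eq:loc} against $L^{-d}e^{-|y|/L}$ gives
\begin{equation}\label{eq:sens}
D_{(x,\ell)}X_L\le b(x,\ell):=C_1u_\ell\exp\Big(-\frac{|x|}{C_1(L+\ell)}\Big)
\end{equation}
for some $C_1\simeq1$. Since $(L+\ell)^d(\ell+1)^{-d}\lesssim u_\ell^{-1}$, we have for all $s\ge2$
\begin{equation}\label{eq:bs}
\int b^s\,d\mu\le C^s\int_0^\infty u_\ell^{s-1}\pi(\ell)\,d\ell.
\end{equation}

\step1{Proof of (i).}
For $\beta=d$ the minima in~\eqref{eq:av-sg} and~\eqref{eq:av-lsi} equal their first entries, so this case implies the case $\beta>d$. Assume then that $\theta:=\frac d\beta-1\ge0$. From~\eqref{eq:bs} and $\int(\ell+1)^{ds}\pi(\ell)d\ell\le C^ss^{ds/\beta}$ we get
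\[\tfrac1s\Gamma_s(X_L)\lesssim N^{\frac1s-1}s^\theta.\]
For all $\e>0$ and $2\le s\le q$,
\[\e^{1-\frac1s}s^\theta\lesssim\sqrt\e+\e q^\theta,\]
because $\e^{1-1/s}\le e\e$ if $\e\ge e^{-s}$, and $\e^{1-1/s}\le\sqrt\e\,e^{1-s/2}$ otherwise. We insert this in Theorem~\ref{th:mom}, with $\e=1/N$ under (MSG) and $\e=q/N$ under (MLSI), and obtain respectively
\[\|X_L\|_q\lesssim\frac q{\sqrt N}+\frac{q^{d/\beta}}N,\qquad\|X_L\|_q\lesssim\sqrt{\frac qN}+\frac{q^{d/\beta}}N.\]
Let $I$ be the minimum in~\eqref{eq:av-sg} or~\eqref{eq:av-lsi}, and let $q$ be the largest even integer not exceeding $I/C'$, with $C'$ a large constant. If $q<2$ the claim is trivial. Otherwise $\|X_L\|_q\le\delta/e$, so that $\p[|X_L|\ge\delta]\le e^{-q}$.

\step2{Preparation for (ii).}
Set $\gamma:=\beta/d$. The set $\{x:b(x,\ell)>a\}$ is empty unless $C_1u_\ell>a$. In that case its volume is $C(L+\ell)^d\log^d(C_1u_\ell/a)\lesssim(L+\ell)^du_\ell/a$. Hence, for all $a>0$,
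\begin{equation}\label{eq:nu}
\nu(a)\lesssim\frac1a\int_{\{C_1(\ell+1)^d>aN\}}\pi(\ell)\,d\ell\lesssim a^{-1-\gamma}N^{-\gamma}.
\end{equation}
Moreover, for all $t>0$,
\begin{equation}\label{eq:trunc}
\int(1\wedge tb)^2d\mu\lesssim(t\sigma)^2+t^{1+\gamma}N^{-\gamma}.
\end{equation}
For $\gamma\ge1$ this follows from~\eqref{eq:bs} with $s=2$. For $\gamma<1$ it follows from~\eqref{eq:nu}, as the left-hand side equals $2t^2\int_0^{1/t}a\nu(a)da$. In all cases $N^{-\gamma}\le\sigma^{1+\gamma}$.

Let $m$ be a median of $X_L$. Applying~\eqref{eq:supp} and (MSG) to $(X_L-m)_+\wedge r$ and $(m-X_L)_+\wedge r$, we get
\[\p[|X_L-m|\ge r]\le4\int(1\wedge\tfrac br)^2d\mu\lesssim(\sigma/r)^2+(\sigma/r)^{1+\gamma}.\]
Since $X_L$ is centered, $|m|\le\E|X_L-m|\lesssim\sigma$.

\step3{Proof of (ii).}
We may assume that $\tau:=\delta/\sigma$ exceeds a large constant, since~\eqref{eq:av-alg} is trivial otherwise. Then $|m|\le\delta/2$, and $\rho\le\tau^{-1-\gamma}$ is small. We apply Theorem~\ref{th:FN} to $\pm X_L$ with
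\[r=\frac\delta2,\qquad a=\frac\delta{128},\qquad t=\frac h\delta,\qquad\text{where }0<h\le32\log\frac1\rho.\]
By~\eqref{eq:nu}, $\nu(a)\lesssim\rho$. By~\eqref{eq:nu} and~\eqref{eq:trunc},
\[\Lambda(a,t)\le e\int(1\wedge tb)^2d\mu+(ta)^2e^{ta}\nu(\tfrac1t)\le C_2\Big(\frac{h^2}{\tau^2}+e^{\frac h{64}}\rho\Big)\le C_2\frac{h^2}{\tau^2}+\frac14,\]
where $C_2\simeq1$ and we used $e^{h/64}\rho\le\sqrt\rho$.

Under (MSG), take $h=\frac\tau{2\sqrt{C_2}}\wedge32\log\frac1\rho$. Then $\Lambda(a,t)\le\frac12$ and $e^{-tr}\le e^{-\tau/C}+\rho$. Under (MLSI), take $h=\frac{\tau^2}{4C_2}\wedge32\log\frac1\rho$. Then $tr-\Lambda(a,t)\ge\frac14(h-1)$, so that
\[e^{-\frac14(tr-\Lambda(a,t))}\le2e^{-\tau^2/C}+2\rho^2.\]
As $\rho^2+\omega(C\rho)\lesssim\omega(\rho)$, this proves~\eqref{eq:av-alg}.\qed

\subsection{Proof of Theorem~\ref{th:mix}: Mixing}
Set $\kappa_q:=q^{d/\beta}$ if $\beta<d$, $\kappa_q:=q\log^d(eq)$ if $\beta=d$, and $\kappa_q:=q$ if $\beta>d$.

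\begin{lem}\label{lem:mix}
Assume~\eqref{eq:mix} and let $r,L\ge1$. Let $G$ be a jointly measurable field that vanishes outside a fixed cube of side $L$. Suppose that each $G(x)$ is centered, bounded by $1$, and $\sigma(A|_{B_r(x)})$-measurable. Then, for all even $q\ge2$,
\[\Big\|\int_{\R^d}G\Big\|_q\lesssim r^d\big(\sqrt{qN}+\kappa_q\big).\]
\end{lem}

We first deduce the theorem. Let $f_r:=\E[f(A)\,|\,A|_{B_r}]$ for integers $r\ge1$, and $f_0:=\E[f(A)]$. Then $f(A)-f_0=\sum_{r\ge1}(f_r-f_{r-1})$, where the $r$-th term is centered, $\sigma(A|_{B_r})$-measurable, and bounded by $Ce^{-r/C}$. For $n\in\Z^d$, we have $e^{-|y|/L}\lesssim e^{-|n|}$ on $Q_L(Ln)$. Applying the lemma to each pair $(r,n)$ and summing,
\[\|X_L\|_q\lesssim\sqrt{q/N}+\kappa_q/N.\]
Markov's inequality concludes, as at the end of Step~1 above.

It remains to prove the lemma. Let $M\ge2$ be a constant to be fixed in Step~2, and define the integer $j_0\ge1$ by $Mr\le2^{j_0}<2Mr$. Set
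\[\lambda:=2^{j_0d}\big(\sqrt{qN}+\kappa_q\big),\qquad\theta:=\frac{q2^{j_0d}}\lambda\le1\wedge\sqrt{\frac qN}.\]
We write $S(E):=\int_EG$, and we must show that $\|S(\R^d)\|_q\lesssim\lambda$.

\step1{An almost submultiplicative functional.}
For a bounded random variable $U$, let
\[\Psi(U):=\sum_{k=0}^q\binom qk\lambda^{-k}\,|\E[U^k]|.\]
Then $\Psi(U)\ge1$ and $\|U\|_q^q\le\lambda^q\Psi(U)$. If $|E|\le2^{j_0d}$, then, as $S(E)$ is centered,
\begin{equation}\label{eq:leaf}
\Psi(S(E))\le1+\sum_{k\ge2}\frac{\theta^k}{k!}\le1+\theta^2.
\end{equation}
Suppose that $|U|,|V|\le v$ and that the mixing coefficient between $\sigma(U)$ and $\sigma(V)$ is at most $\alpha$. The classical covariance bound gives $|\Cov[U^i;V^j]|\le4\alpha v^{i+j}$, and this covariance vanishes if $ij=0$. Expanding $(U+V)^k$ and using $\binom q{i+j}\binom{i+j}i\le\binom qi\binom qj$, we obtain
\begin{equation}\label{eq:sub}
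\begin{aligned}
\Psi(U+V)&\le\Psi(U)\Psi(V)+4\alpha\big((1+\tfrac v\lambda)^q-1\big)^2\\
&\le\Psi(U)\Psi(V)+4\alpha v^2(1+\tfrac v\lambda)^{2q}\,\theta^2,
\end{aligned}
\end{equation}
where the last line uses $q/\lambda\le\theta$.

\step2{Choice of the gaps.}
For $j\ge j_0$, set
\[v_j:=2^{(j+1)d},\qquad h_j:=j+q\log(1+v_j/\lambda),\qquad w_j:=r+Kh_j^{1/\beta}.\]
Let $E,E'$ be subsets of one cube of side $2^{j+1}$, at distance at least $2w_j$. The variables $S(E)$ and $S(E')$ are bounded by $v_j$. They depend on $A$ in two sets of diameter at most $C2^j$, at distance at least $2Kh_j^{1/\beta}$. By~\eqref{eq:mix}, their mixing coefficient $\alpha$ satisfies
\[4\alpha v_j^2(1+v_j/\lambda)^{2q}\le\exp\big(Ch_j-(2K)^\beta h_j/C_0\big),\]
with $C$ independent of $M$. We fix $K\simeq1$ so that this is at most $1$. Then~\eqref{eq:sub} gives
\begin{equation}\label{eq:merge}
\Psi(S(E\cup E'))\le(1+\theta^2)\,\Psi(S(E))\,\Psi(S(E')).
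\end{equation}

We claim that, for $M\simeq1$ large enough,
\begin{equation}\label{eq:gaps}
\sum_{j\ge j_0}2^{-j}w_j\le\frac1{4d}.
\end{equation}
Up to a constant independent of $M$, the sum is at most
\[r2^{-j_0}+\sum_{j\ge j_0}2^{-j}j^{1/\beta}+\Sigma,\qquad\Sigma:=\sum_{j\ge j_0}2^{-j}\big(q\log(1+v_j/\lambda)\big)^{1/\beta}.\]
The first two terms tend to $0$ as $M\uparrow\infty$, uniformly in $r$. If $\beta>d$, then $\lambda\ge q$ gives $\Sigma\le\sum_{j\ge j_0}2^{-j}v_j^{1/\beta}\lesssim M^{d/\beta-1}$. If $\beta\le d$, write
\[\Sigma=2q^{1/\beta}\lambda^{-1/d}\sum_{j\ge j_0}(v_j/\lambda)^{-1/d}\log^{1/\beta}(1+v_j/\lambda).\]
In the last sum, the terms with $v_j>\lambda$ add up to $O(1)$. The other terms are at most $(v_j/\lambda)^{1/\beta-1/d}$, so they add up to $O(1)$ if $\beta<d$ and to $O(\log\lambda)$ if $\beta=d$. Now $T:=\lambda/\kappa_q\ge M^d$, and the definition of $\kappa_q$ gives $\Sigma\lesssim T^{-1/d}\log(eT)$ in both cases. This proves~\eqref{eq:gaps}.

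\step3{Averaging over translates of a Cantor set.}
Let $J$ be the smallest integer $J\ge j_0$ with $2^J\ge L$. Then $2^{(J-j_0)d}\le N$. The set
\[\Kc:=\big\{x\in\R^d:\operatorname{dist}(x_i,2^j\Z)\ge w_j\text{ for all }1\le i\le d,\ j_0\le j<J\big\}\]
is $2^J\Z^d$-periodic, and by~\eqref{eq:gaps} its density $\chi$ is at least $\frac12$. By Fubini's theorem,
\[S(\R^d)=\frac1\chi\fint_{[0,2^J)^d}S(y+\Kc)\,dy.\]
It therefore suffices to show that $\|S(y+\Kc)\|_q\lesssim\lambda$ for every $y$.

Call \emph{dyadic} the cubes $y+2^j(n+[0,1)^d)$, $n\in\Z^d$. For $j_0\le j<J$, the $2^d$ children of a dyadic cube of side $2^{j+1}$ meet $y+\Kc$ in sets at mutual distance at least $2w_j$. These sets can be merged one at a time by~\eqref{eq:merge}. A dyadic cube $\square$ of side $2^J$ is assembled in this way from at most $N$ cubes of side $2^{j_0}$, in fewer than $N$ mergers. With~\eqref{eq:leaf}, this gives
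\[\Psi\big(S(\square\cap(y+\Kc))\big)\le(1+\theta^2)^{2N}\le e^{2q},\]
and so $\|S(\square\cap(y+\Kc))\|_q\le e^2\lambda$. At most $2^d$ such cubes contribute to $S(y+\Kc)$, and the lemma follows.\qed

\section{Optimality}

This section contains the proof of Theorem~\ref{th:opt}. By truncation, the functional inequalities need only be checked for bounded random variables. We use two observations about a field $A'$ coupled with $A$, whose law is absolutely continuous with respect to that of $A$.

First, if $A'=A$ outside a deterministic set $S$, then almost surely
\begin{equation}\label{eq:transfer}
|Z(A')-Z(A)|\le\osc_SZ(A).
\end{equation}
Indeed, $\underline Z_S\le Z\le\overline Z_S$ holds almost surely for both fields, and the two bounds take the same values at $A$ and $A'$.

Second, suppose that the density has second moment at most $M$, and set $\Delta:=X_L(A')-X_L(A)=L^{-d}\int e^{-|x|/L}(A'-A)(x)\,dx$. Then
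\begin{equation}\label{eq:change}
\p[|X_L|\ge\delta]\ge\frac1{4M}\,\p[\Delta\ge2\delta]^2.
\end{equation}
Indeed, $\Delta\ge2\delta$ implies $|X_L(A)|\ge\delta$ or $|X_L(A')|\ge\delta$, and by the Cauchy--Schwarz inequality each of these events has probability at most $(M\,\p[|X_L|\ge\delta])^{1/2}$.

\subsection{Proof of Theorem~\ref{th:opt}(i)--(ii): Poisson inclusions}
Let $(p_k)_{k\ge0}$ be a summable sequence in $(0,1]$, and let the $\eta_k$ be independent Poisson processes on $\R^d$ of intensity $p_k2^{-kd}$. Let $A$ be the indicator function of $\bigcup_k\bigcup_{y\in\eta_k}Q_{2^k}(y)$. Such models are treated in~\cite{DG2}; we give a direct argument because we need the exact order of the weights.

\step1{Functional inequalities.}
For each $k$, partition $\R^d$ into cubes $\square$ of side $2^k$. The restrictions $\eta_k|_\square$ are independent. Write $\E_\square,\Var_\square,\Ent_\square$ for operations on one of them, the others being frozen. Tensorization (see~\cite{Le} and~\cite[Section~2.2]{DG2}) gives
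\[\Ent[Z^2]\le\sum_{k,\square}\E\big[\Ent_\square[Z^2]\big],\qquad\Cov[Y;Z]\le\sum_{k,\square}\E\big[\Var_\square[Y]\big]^{\frac12}\,\E\big[\Var_\square[Z]\big]^{\frac12}.\]
Let $Z_0$ be the value of $Z$ after erasing $\eta_k|_\square$, and let $D:=\osc_{\square^*}Z$, where $\square^*$ is the concentric cube of side $2^{k+1}$. Neither $Z_0$ nor $D$ depends on $\eta_k|_\square$. By~\eqref{eq:transfer}, $|Z-Z_0|\le D$. Also $Z=Z_0$ unless $\eta_k|_\square$ is nonempty, which has probability at most $p_k$. Hence $\Var_\square[Z]\le p_kD^2$. We claim that
\[\Ent_\square[Z^2]\lesssim p_k\log(e/p_k)\,D^2.\]
Assume $D>0$, and use $\Ent_\square[Z^2]\le\E_\square[Z^2\log(Z^2/t)-Z^2+t]$, valid for all $t>0$. If $|Z_0|\ge D$, take $t=Z_0^2$; the integrand is at most $(Z^2-t)^2/t\le9(Z-Z_0)^2$. If $|Z_0|<D$, take $t=Z_0^2+p_kD^2$; the integrand is at most $p_kD^2$ on $\{Z=Z_0\}$, and at most $4D^2\log(4/p_k)+2D^2$ elsewhere. The claim follows.

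Let $I_k:=[2^{k+1}\sqrt d,2^{k+2}\sqrt d)$. For $x\in\square$ and $\ell\in I_k$ we have $\square^*\subset B_{\ell+1}(x)$. Averaging over these $x$ and $\ell$, we see that (MCI), hence (MSG), holds with weight $C\sum_kp_k2^{-k}\one_{I_k}$, and that (MLSI) holds with weight $C\sum_kp_k\log(e/p_k)2^{-k}\one_{I_k}$. The three choices
\begin{equation}\label{eq:pk}
p_k=\exp(-2^{k\beta}),\qquad p_k=2^{-k\beta},\qquad p_k=2^{-k\beta}/(k+1)
\end{equation}
thus give the functional inequalities required of the three fields in (i) and (ii).

\step2{Lower bounds.}
Let $k\ge0$ and $n\ge1$ be integers with $u:=n2^{kd}/N\le1$. Define $A'$ by adding to $\eta_k$ a sample of $n$ independent uniform points of $Q_L$. The number $P$ of points of $\eta_k$ in $Q_L$ is Poisson with mean $\lambda:=p_k2^{-kd}N$. The modified process has density $\lambda^{-n}P(P-1)\cdots(P-n+1)$, whose second moment is
\[\sum_{j=0}^n\binom nj^2j!\,\lambda^{-j}\le(1+n/\lambda)^n.\]
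A point of $Q_L$ is vacant for $A$ with probability $\exp(-\sum_jp_j)$. Independently, it is covered by a new cube with probability at least $1-\exp(-2^{-d}u)$. So $\E[\Delta]\ge4cu$ for some constant $c>0$. Since $0\le\Delta\le u$, we get $\p[\Delta\ge2cu]\ge2c$, and~\eqref{eq:change} gives
\begin{equation}\label{eq:low}
\p[|X_L|\ge cu]\ge c^2(1+n/\lambda)^{-n}.
\end{equation}

Let $\delta\le2^{-d}c$, which ensures $u\le1$ in both of the following choices. With $k=0$ and $n=\lceil\delta N/c\rceil$, \eqref{eq:low} gives $\p[|X_L|\ge\delta]\gtrsim e^{-C\delta^2N}$. With $n=1$ and the smallest $k\ge0$ such that $2^{kd}\ge\delta N/c$, it gives $\p[|X_L|\ge\delta]\gtrsim1\wedge\lambda$. In this second case, either $k=0$ and $\lambda\gtrsim1$, or $2^k\simeq\delta^{1/d}L$ and $\lambda\simeq p_k/\delta$. Inserting~\eqref{eq:pk} proves (i) and~(ii).\qed

\subsection{Proof of Theorem~\ref{th:opt}(iii): A Cox process}
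We recall three facts about a Poisson process $\eta$ with $\sigma$-finite diffuse intensity $m$, see~\cite[Chapters~4, 18, 19]{LP}. Let $Z$ be bounded and set $\nabla_xZ:=Z(\eta\cup\{x\})-Z(\eta)$.
\begin{itemize}
\item The Mecke formula: $\E\int\Phi(x,\eta)\,dm(x)=\E\sum_{x\in\eta}\Phi(x,\eta\setminus\{x\})$ for $\Phi\ge0$.
\item The Poincar\'e inequality: $\Var[Z]\le\E\int(\nabla_xZ)^2dm(x)$.
\item The perturbation formula: for the intensity $m+tm'$ with $m'$ a finite measure, $\frac d{dt}\E[Z]=\int\E[\nabla_xZ]\,dm'(x)$.
\end{itemize}

Let $p_k\ge0$ with $\sum_{k\ge0}p_k\le1$. Let $\Pi$ be a Poisson process of points $\zeta=(k,y,\xi)\in\Z_{\ge0}\times\R^d\times\R_+$ with intensity $m$ given by $p_k2^{-kd}\,dy\,e^{-\xi}d\xi$. To $\zeta$ we attach the cube $Q_\zeta:=Q_{2^k}(y)$ and the height $a_\zeta:=2^{-kd/2}\xi$. Almost surely, each bounded set meets finitely many of these cubes. Set
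\[h_\Pi(x):=1\wedge\max\{a_\zeta:\zeta\in\Pi,\ x\in Q_\zeta\},\qquad\max\varnothing:=0.\]
Given $\Pi$, let $\eta$ be a Poisson process on $\R^d$ with intensity $1+h_\Pi$. Let $A$ be the indicator function of $\bigcup_{y\in\eta}Q(y)$. Taking a maximum rather than a sum in $h_\Pi$ is what keeps the Poincar\'e constant bounded.

\step1{Poincar\'e inequality.}
Let $Z=Z(A)$ be bounded. Write $\E_h$ for the expectation when $\eta$ has intensity $1+h$, and set $e(x,h):=\E_h[(\nabla_xZ)^2]$. Since $1+h_\Pi\le2$,
\begin{equation}\label{eq:cond}
\E\big[\Var[Z\,|\,\Pi]\big]\le2\,\E\int_{\R^d}(\nabla_xZ)^2dx.
\end{equation}
To bound the variance of $\E[Z\,|\,\Pi]$, fix $\Pi,k,y$, and set $g(\xi):=\E_{h_{\Pi\cup\{\zeta\}}}[Z]$ for $\zeta=(k,y,\xi)$. Then $g(0)=\E[Z\,|\,\Pi]$. As $h_\Pi$ takes finitely many values on $Q_\zeta$, the map $\xi\mapsto h_{\Pi\cup\{\zeta\}}$ is continuous and piecewise affine. Its derivative is $2^{-kd/2}\one_{W(\zeta,\Pi)}$, where
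\[W(\zeta,\Pi):=\{x\in Q_\zeta:h_\Pi(x)<a_\zeta<1\}.\]
Since $|W(\zeta,\Pi)|\le2^{kd}$, the perturbation formula and the Cauchy--Schwarz inequality give, for almost every $\xi$,
\[g'(\xi)^2\le\int_{W(\zeta,\Pi)}e(x,h_{\Pi\cup\{\zeta\}})\,dx.\]
An integration by parts yields Hardy's inequality $\int_0^\infty(g-g(0))^2e^{-\xi}d\xi\le4\int_0^\infty(g')^2e^{-\xi}d\xi$. By the Poincar\'e inequality for $\Pi$ and the Mecke formula,
\begin{align*}
\Var\big[\E[Z\,|\,\Pi]\big]&\le4\,\E\int\!\!\int_{W(\zeta,\Pi)}e(x,h_{\Pi\cup\{\zeta\}})\,dx\,dm(\zeta)\\
&=4\,\E\sum_{\zeta\in\Pi}\int_{W(\zeta,\Pi\setminus\{\zeta\})}e(x,h_\Pi)\,dx.
\end{align*}
If $x\in W(\zeta,\Pi\setminus\{\zeta\})$, then $\zeta$ is strictly higher than every other point of $\Pi$ whose cube contains $x$. These sets are therefore pairwise disjoint. Together with~\eqref{eq:cond}, this gives
\[\Var[Z]\le6\,\E\int_{\R^d}(\nabla_xZ)^2dx.\]
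Adding to $\eta$ a uniform point of $Q(x)$ changes $A$ only in $Q_2(x)$. It produces an absolutely continuous law, because the intensity of $\eta$ is at least $1$. By~\eqref{eq:transfer}, $\E\int_{Q(x)}(\nabla_yZ)^2dy\le\E[(\osc_{Q_2(x)}Z)^2]$. Integrating in $x$, we obtain (MSG) with the weight $6(\ell+1)^d\one_{[\sqrt d,\sqrt d+1]}(\ell)$, which does not depend on $(p_k)$.

\step2{Lower bound.}
Let $N^{-1/2}\le\e\le1$, choose $k$ with $4L\le2^k<8L$, and suppose that $p_k>0$. Set $T:=\e2^{kd/2}\ge1$ and $U:=\{k\}\times Q_L\times[T,2T]$. Then $m(U)\gtrsim p_ke^{-T}$. Let $\Pi'$ be obtained by adding to $\Pi$ an independent point with law $m|_U/m(U)$. Let $\eta'$ be obtained by adding to $\eta$ a conditionally independent Poisson process with intensity $h_{\Pi'}-h_\Pi$, and let $A'$ be the corresponding field. By the Mecke formula, the law of $(\Pi',\eta')$ has density $\#(\Pi\cap U)/m(U)$ with respect to that of $(\Pi,\eta)$. The second moment of this density is $1+1/m(U)$.

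Let $x\in Q_L$. The new cube contains $x-Q$, so $h_{\Pi'}\ge\e$ on $x-Q$. With probability at least $e^{-2^d}$, no cube of $\Pi$ meets $x-Q$, and then $h_\Pi=0$ there. Hence
\[\p[A(x)=0,\,A'(x)=1]\ge e^{-2^d-1}(1-e^{-\e}).\]
As $A'\ge A$, it follows that $\Delta\ge0$ and $\E[\Delta]\gtrsim\e$. On the other hand, $N\Delta$ is at most the number of points added to $\eta$, which is conditionally Poisson with mean at most $2\e2^{kd}$. Thus $\E[\Delta^2]\lesssim\e^2+\e/N\lesssim\e^2$. The Paley--Zygmund inequality gives $\p[\Delta\ge2c\e]\ge c$ for some $c>0$ depending only on $d$. By~\eqref{eq:change},
\[\p[|X_L|\ge c\e]\gtrsim p_k\exp(-C\e L^{d/2}).\]
For $\delta\le c$, the choice $\e=(\delta/c)\vee N^{-1/2}$ yields $\p[|X_L|\ge\delta]\gtrsim p_k\exp(-C\delta L^{d/2})$. Taking $p_j=\frac12(j+1)^{-2}$ proves the first assertion of (iii), and taking $p_j=\one_{j=k}$ proves the second.\qed

\end{document}
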